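\documentclass[12pt]{amsart}

\usepackage[hmargin=2.5cm,bmargin=2.5cm,tmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Graph}{\mathcal{G}}
\newcommand{\lambD}{\lambda_1^{\mathrm{D}}}
\newcommand{\VD}{\mathsf{V}_D}
\newcommand{\mv}{\mathsf{v}}
\newcommand{\mw}{\mathsf{w}}
\newcommand{\me}{\mathsf{e}}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of the girth bound]{Girth and diffusion in quantum
  graphs: a short proof of the upper bound on the first Dirichlet
  eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  We give a short proof of a theorem of Berkolaiko, Kennedy, Kurasov
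  and Mugnolo: on a compact metric graph of girth $s$ with at least
  one Dirichlet vertex, the first eigenvalue of the Laplacian is at
  most $\pi^2/s^2$, and the extremal graphs are the equilateral stars.
  Both assertions follow from one identity for an explicit test
  function, a truncated sine of the distance to the Dirichlet
  vertices.
\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

Consider heat flow on a compact metric graph $\Graph$ with Dirichlet
conditions on a non-empty set $\VD$ of vertices and standard
conditions at the others.\footnote{Our notation, and the two textbook
  facts that we use, can be found in Appendix~\ref{sec:definitions}.}
Heat escapes through $\VD$ at a rate given by the lowest eigenvalue
$\lambD(\Graph)$ of the Laplacian, so a geometric upper bound on
$\lambD$ identifies a feature of the graph which slows the escape.
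This note concerns the bound in terms of the girth due to Berkolaiko,
Kennedy, Kurasov and Mugnolo \cite{BKKM23}.  Its original proof rests
on an analysis of the ground state.  Can one write down a test
function instead?  The extremal graph suggests a candidate.

\begin{example}
  \label{exa:star}
  On a star with edges of length $\pi/2$ and Dirichlet conditions at
  the leaves, $\lambD=1$, with eigenfunction $f=\sin d$, where $d$ is
  the distance to the nearest leaf.  The density
  $|f'|^2-|f|^2=\cos 2d$ has integral zero and decreases as we move
  away from the leaves.  If the edges were to branch on their way from
  the leaves, the smaller values of the density would be counted more
  often and the integral would become negative.
\end{example}

Edges that merge would have the opposite effect.  Merging close to
$\VD$ is ruled out by the following quantity, taken from
\cite[Definition~1.2]{BKKM23}.

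\begin{definition}
  Let $\Graph'$ be the graph $\Graph$ with the set $\VD$ collapsed to
  a single vertex.  The \emph{girth} $s$ of $\Graph$ is the length of
  a shortest cycle in $\Graph'$.  If there is no cycle, we put $s=0$.
\end{definition}

\subsection{The estimate based on girth}

We prove the following result, which is \cite[Theorem~1.3]{BKKM23}.
For $s=0$ the bound says nothing, so we assume $s>0$ throughout.

\begin{theorem}
  \label{thm:girth}
  Every compact, connected metric graph $\Graph$ with
  $\VD\neq\emptyset$ and girth $s$ satisfies
  \begin{equation}
    \label{eq:girth}
    \lambD(\Graph)\leq\frac{\pi^2}{s^2}.
  \end{equation}
  Under the usual convention that Dirichlet vertices have degree one,
  the graphs attaining equality are exactly the stars with $n\geq2$
  edges, all of length $s/2$, and a Dirichlet condition at every leaf.
\end{theorem}

(The same convention is adopted in the proof in \cite{BKKM23}.  We do
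not need it for \eqref{eq:girth}, and Remark~\ref{rem:splitting}
describes the case of equality without it.)

The proof in \cite{BKKM23} selects a lowest ``serious point'' of the
ground state, that is, a point from which it descends in at least two
directions.  Two descending paths from this point form an interval or
a tadpole, which is cut out of $\Graph$ at the price of
$\delta$-conditions at its vertices.  The signs of these conditions
are then determined, and the conclusion is drawn from the positivity
of ground states \cite{Kur19} and a strict surgery principle
\cite{BKKM19}.  The case of equality requires repeating the
construction inductively.  We know of no other proof for compact
graphs.  A version for infinite graphs appears in
\cite[Section~5]{DKMPT}, and it is shown in \cite{Mug26} that no such
bound holds with the inradius in place of the girth.

Our proof makes no use of the ground state of $\Graph$ or of
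$\delta$-conditions.  It consists in evaluating the quadratic form on
the function of Example~\ref{exa:star}, continued by a constant once
it reaches its maximum.  Both the inequality and the case of equality
are read off from the result, formula~\eqref{eq:identity}.

\begin{remark}
  Test functions that depend only on the distance to the boundary go
  back to the method of interior parallels of Makai \cite{Mak59} and
  P\'olya \cite{Pol60}.  Functions of a distance were used on
  combinatorial graphs by Nilli \cite{Nil91}, and on metric graphs in
  \cite[Theorem~7.1]{KKMM16} and for the bounds involving total length
  in \cite{BKKM23}.  The closest precedent for our function is due to
  Borthwick, Harrell and Yu \cite[Theorem~1.1]{BHY}, who use the same
  truncated sine, with the minimal edge length in place of $s$, as a
  pointwise envelope for the ground state.  The removal of pendant
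  edges in Step~2 below is standard \cite[Theorem~2]{KMN13} and also
  occurs in \cite{BKKM23}.  What we add is the use of the truncated
  sine as a test function at the scale of the girth, through
  \eqref{eq:identity}.
\end{remark}

\section{Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
  Rescale the graph so that $s=\pi$, and set
  \[
    q(f):=\int_\Graph\big(|f'|^2-|f|^2\big)\,dx,
    \qquad f\in H^1_0(\Graph).
  \]
  By the Rayleigh principle \eqref{eq:rayleigh}, inequality
  \eqref{eq:girth} follows once we find $f\neq0$ with $q(f)\leq0$.

  \emph{Step 1: the test function.}  Suppose first that every standard
  vertex has degree at least two.  Let
  \[
    d(x):=\dist(x,\VD),
    \qquad
    f(x):=\sin\big(\min\{d(x),\pi/2\}\big).
  \]
  Then $f\in H^1_0(\Graph)$ and $f>0$ outside $\VD$.  On each edge,
  $d$ is piecewise linear with slopes $\pm1$ and at most one corner.
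  Insert dummy vertices at these corners and at the finitely many
  points where $d=\pi/2$, and orient every edge in the direction of
  increasing $d$.

  A vertex $\mv$ with $0<d(\mv)<\pi/2$ has exactly one incoming edge,
  and hence $\deg\mv-1$ outgoing ones.  Indeed, the incoming edges are
  the last edges of the shortest paths from $\VD$ to $\mv$.  Two
  different such paths would have the same endpoints in $\Graph'$, so
  their union there would contain a cycle of length at most
  $2d(\mv)<s$, which is impossible.

  An edge on which $d$ grows from $a$ to $b\leq\pi/2$ contributes
  \[
    \int_a^b(\cos^2t-\sin^2t)\,dt=\tfrac12\sin2b-\tfrac12\sin2a
  \]
  to $q(f)$.  On any other edge $f=1$, and the contribution is minus
  the length of the edge.  We collect the sines vertex by vertex.
  Since $\sin 2d$ vanishes where $d=0$ or $d=\pi/2$, we obtain
  \begin{equation}
    \label{eq:identity}
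    q(f)=-\frac12\sum_{\mv\colon 0<d(\mv)<\pi/2}
    (\deg\mv-2)\sin\big(2d(\mv)\big)
    \;-\;\big|\{d>\pi/2\}\big|\;\leq\;0.
  \end{equation}

  \emph{Step 2: pendant edges.}  In a general graph, delete standard
  vertices of degree one together with their edges, one at a time,
  until none is left.  This preserves connectedness, the set $\VD$ and
  the cycles of $\Graph'$, so Step~1 provides a function $f$ on the
  remaining graph.  Restore the edges in reverse order, extending $f$
  to each by a constant.  Attaching an edge $\me$ at a vertex $\mw$
  lowers $q(f)$ by $\ell_\me f(\mw)^2$.  Thus $q(f)\leq0$ on $\Graph$,
  which proves \eqref{eq:girth}.

  \emph{Step 3: equality.}  Let the Dirichlet vertices have degree one
  and suppose $\lambD(\Graph)=1$, so that $q(f)$ cannot be negative.
  Then no edge was deleted in Step~2: the first one restored would be
  attached at a vertex $\mw$ of degree at least two in $\Graph$, so
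  that $\mw\notin\VD$, $f(\mw)>0$ and $q(f)<0$.  Now
  \eqref{eq:identity} shows that $d\leq\pi/2$ everywhere and that all
  vertices with $0<d<\pi/2$ have degree two.  Hence $\Graph$ consists
  of paths of length $\pi/2$, one issuing from each Dirichlet vertex,
  which can meet only at their terminal points.  As $\Graph$ is
  connected, these points all coincide.  So $\Graph$ is a star of the
  stated form, with $n\geq2$ because $s>0$.

  Conversely, on such a star, inequality \eqref{eq:interval} applied
  to each edge gives $q\geq0$ on all of $H^1_0(\Graph)$.  Thus
  $\lambD(\Graph)\geq1$, and equality holds in \eqref{eq:girth}.
\end{proof}

\begin{remark}
  \label{rem:splitting}
  Some convention on the Dirichlet vertices is needed in the statement
  on equality, since the interval $[0,2s]$ with $\VD=\{0,s,2s\}$ also
  attains the bound.  The general case follows from the theorem.
  Splitting every Dirichlet vertex into vertices of degree one changes
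  neither $H^1_0(\Graph)$ nor $\Graph'$.  It leaves connected
  components $\Graph_j$, each with a Dirichlet vertex and with girth
  $s_j=0$ or $s_j\geq s$, and $\lambD(\Graph)=\min_j\lambD(\Graph_j)$.
  So equality holds in \eqref{eq:girth} if and only if
  $\lambD(\Graph_j)\geq\pi^2/s^2$ for all $j$.  By
  Theorem~\ref{thm:girth}, this means that each $\Graph_j$ is either a
  star as in the theorem, with edges of length $s/2$, or a tree with a
  single Dirichlet vertex and first eigenvalue at least $\pi^2/s^2$.
\end{remark}

\begin{remark}
  In Steps~1 and~2 the value of $s>0$ served only to make shortest
  paths unique.  Suppose that every point at distance less than $r$
  from $\VD$ has only one shortest path to $\VD$.  After rescaling to
  $r=\pi/2$, the same two steps give
  \[
    \lambD(\Graph)\leq\frac{\pi^2}{4r^2}.
  \]
  The choice $r=s/2$ is always admissible, but a larger one may be.
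  For a loop of length $s$ joined to a Dirichlet vertex by an edge of
  length $\ell$, one can take $r=\ell+s/2$.
\end{remark}

\appendix

\section{Laplacian on metric graphs: notation and standard facts}
\label{sec:definitions}

A compact metric graph consists of finitely many intervals $\me$ of
finite lengths $\ell_\me>0$, joined at their endpoints; loops and
parallel edges are allowed.  We write $\dist$ for the shortest path
distance, $|\cdot|$ for the length of a subset, and $\deg\mv$ for the
number of edge ends at the vertex $\mv$.  A cycle is a simple closed
curve.

The Laplacian acts as $f\mapsto-f''$ on each edge.  At a
\emph{Dirichlet} vertex the function vanishes.  At a \emph{standard}
vertex it is continuous and its outward derivatives sum to zero.  The
form domain $H^1_0(\Graph)$ consists of the continuous functions on
$\Graph$ that are of class $H^1$ on each edge and vanish on $\VD$.
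Declaring an interior point of an edge to be a standard vertex of
degree two, called a \emph{dummy vertex}, changes neither this space
nor the girth.

We use two facts; see \cite{BK13} for background.  The first is the
Rayleigh principle,
\begin{equation}
  \label{eq:rayleigh}
  \lambD(\Graph)=\min_{0\neq f\in H^1_0(\Graph)}
  \frac{\int_\Graph|f'|^2\,dx}{\int_\Graph|f|^2\,dx}.
\end{equation}
The second, needed only to check that stars attain the bound, is the
inequality
\begin{equation}
  \label{eq:interval}
  \int_0^{\pi/2}|g'|^2\,dt\geq\int_0^{\pi/2}|g|^2\,dt
  \qquad\text{for } g\in H^1(0,\pi/2) \text{ with } g(0)=0.
\end{equation}
It holds because the eigenvalues of $-g''=\lambda g$ with
$g(0)=g'(\pi/2)=0$ are $1,9,25,\ldots$.

\end{document}
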